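\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\FF}{\mathbb F}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\AGaL}{\operatorname{A\Gamma L}}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\PSL}{\operatorname{PSL}}

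\begin{document}

\title[Subsets of height one]{Subsets of height one and a problem of Gluck}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be a prime and let $G$ be a finite permutation group of order divisible by $p^2$. We show that if each set stabilizer in $G$ has either order or index prime to $p$, then all of them have index prime to $p$. For primitive groups this solves a problem of Gluck, who had settled the solvable case. We go on to classify the permutation groups in which no orbit on subsets has length divisible by $p$ exactly once. As an application, we construct Galois-invariant characters of height one in principal blocks.
\end{abstract}

\maketitle

\section{Introduction}

Problems on heights of characters often reduce to questions about the orbits of a permutation group $G\le \Sym(\Omega)$ on the subsets of the finite set $\Omega$. For Brauer's height zero conjecture, the groups that matter are the \emph{$p$-concealed} ones: those of order divisible by the prime $p$ in which every such orbit has length prime to $p$. Giudici, Liebeck, Praeger, Saxl and Tiep \cite{GLPST} classified the primitive $p$-concealed groups. Their list enters the proof of the conjecture \cite{NT13,BHZ}, as well as the proof of its Galois version for principal blocks by Moret\'o, Rizo and Souza \cite{MRS}.

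The Eaton--Moret\'o conjecture \cite{EM} goes beyond Brauer's by predicting the smallest positive height in a block (see \cite{MMR,LWZZ,AGNS} for recent work). Motivated by it, Gluck \cite{Gluck} called $G$ \emph{$p$-extreme} if the stabilizer $G_\Delta$ of every subset $\Delta\subseteq\Omega$ has $p'$-order or $p'$-index, and posed the problem of classifying the primitive $p$-extreme groups. The condition is automatic unless $p^2$ divides $|G|$. When $p^2$ does divide $|G|$, Gluck suggested that the $p$-concealed alternating and symmetric groups might be the only primitive examples. He proved that there are no solvable examples, and left the question open even for $p$-solvable groups.

Our first result confirms his suggestion. It turns out that primitivity is not needed.

\begin{thmA}
Let $G\le\Sym(\Omega)$ have order divisible by $p^2$. Then $G$ is $p$-extreme if and only if it is $p$-concealed. In particular, if $G$ is primitive of degree $n$, then some $\Delta\subseteq\Omega$ satisfies $1<|G_\Delta|_p<|G|_p$, unless $G$ is $\fA_n$ or $\fS_n$ and $n=ap^s-1$ with $1\le a\le p-1$ and $s\ge1$.
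\end{thmA}

We borrow our strategy from \cite{MRS}, which builds on \cite{MMR}: either an action has the orbit that one is looking for, or it is $p$-concealed and the list in \cite{GLPST} applies. Those papers use this dichotomy for quotients of $G$. We use it for the normalizers of the maximal subgroups $R$ of a Sylow $p$-subgroup, acting on the sets of $R$-orbits, and then compare the outcomes for different $R$.

This method gives much more than Theorem A. By analogy with characters, we say that $\Delta\subseteq\Omega$ has \emph{height} $h$ if $|G:G_\Delta|_p=p^h$. We can determine all groups without a subset of height one. Let us call a permutation group $H$ of degree $n$ \emph{basic} (for $p$) if it is one of the following.
\begin{enumerate}
\item $n=ap^s-1$ with $1\le a\le p-1$, $s\ge1$ and $(a,s)\ne(1,1)$, and either $H=\fA_n$ with $n\ge5$, or $p=2$ and $H=\fS_n$.
\item $p=3$, $n=8$, and $H=\AGL_3(2)$ or $\AGaL_1(8)$.
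\item $p=2$, $n=5$, and $H=D_{10}$.
\item $p=2$, $n=2^d-1$ with $d\ge3$, and $H=\GL_d(2)$ acting on non-zero vectors.
\end{enumerate}

\begin{thmB}
Let $G\le\Sym(\Omega)$ have order divisible by $p$, and let $H_1,\dots,H_r$ be the groups induced by $\bO^{p'}(G)$ on its orbits of length greater than $1$. Then $G$ has no subset of height one if and only if every $H_i$ is basic and
$$\bO^p(H_1)\times\cdots\times\bO^p(H_r)\le \bO^{p'}(G).$$
In this case, $G$ is $p$-concealed if and only if no $H_i$ is of type {\rm(4)}.
\end{thmB}

Thus for odd $p$, a permutation group with a subset of positive height always has a subset of height one. Theorem B also extends the classification of $p$-concealed groups from primitive groups to arbitrary permutation groups.

Finally, we return to characters. Let $\cJ$ be the group of automorphisms of $\mathbb Q^{\rm ab}$ of order dividing $p$ that fix every root of unity of $p$-power order, and let $B_0(G)$ be the principal $p$-block of $G$. The next result sharpens the principal block part of \cite[Lemma 10]{MRS}, which provides a $\cJ$-invariant character of some positive height when $p$ is odd.

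\begin{thmC}
Let $G$ be a finite group with a normal subgroup $S_1\times\cdots\times S_k$, where the $S_i$ are non-abelian simple groups of order divisible by $p$. Suppose that some $p$-element of $G$ does not normalize every $S_i$. Then there is a $\cJ$-invariant $\chi\in\Irr(B_0(G))$ with $\chi(1)_p=p$.
\end{thmC}

\section{Preliminary results}

All groups and sets that are permuted are finite. If $G$ acts on $\Omega$ and $\Delta\subseteq\Omega$, then $G_\Delta$ is the setwise and $G_{(\Delta)}$ the pointwise stabilizer of $\Delta$. If $L\le G_\Delta$, then $L^\Delta$ is the group induced by $L$ on $\Delta$. As in Theorem B, we regard $L^\Delta$ as a subgroup of $\Sym(\Omega)$ fixing all points outside $\Delta$. Note that a subset has the same height for $G$ as for $\bO^{p'}(G)$.

The Classification of Finite Simple Groups is used only through the next two theorems.

\begin{teo}\label{glpst}
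Let $H$ be a primitive group of degree $n$ and of order divisible by $p$. Then $H$ is $p$-concealed if and only if either $H$ is basic of type {\rm(2)} or {\rm(3)}, or $H\ge\fA_n$ and $n=ap^s-1$ with $1\le a\le p-1$, $s\ge1$ and $(a,s)\neq(1,1)$.
\end{teo}

\begin{proof}
See \cite[Theorem 2]{GLPST}.
\end{proof}

\begin{teo}\label{2trans}
Let $H$ be a $2$-transitive group of degree $n$ that does not contain $\fA_n$.
\begin{enumerate}[label=\rm(\alph*)]
\item $H$ is not $6$-transitive. If it is $4$-transitive, then it is the Mathieu group $M_n$, with $n\in\{11,12,23,24\}$.
\item If $n=11$, then $H$ is $\AGL_1(11)$, $\PSL_2(11)$ or $M_{11}$. If $n=17$ or $26$, then $H$ is contained in $\AGL_1(17)$, $\PGaL_2(16)$ or $\PGaL_2(25)$, and so $9\nmid|H|$.
\item If $H$ preserves a Steiner triple system, then this system is an affine space over $\FF_3$ or a projective space over $\FF_2$. In the projective case $n=2^d-1$, and either $H=\GL_d(2)$, or $d=4$ and $H\cong\fA_7$.
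\end{enumerate}
\end{teo}

\begin{proof}
Parts (a) and (b) can be read from the list of $2$-transitive groups in \cite[Section 7.7]{DM}. For (c), see \cite{KS} and \cite{CK}.
\end{proof}

We will also use Jordan's theorem \cite[Theorems 3.3A and 3.3E]{DM}: a primitive group of degree $n$ contains $\fA_n$ if it contains a $3$-cycle, or a cycle of prime length at most $n-3$. The following facts are standard.

\begin{lem}\label{sylow}
Let $G$ act on $\Omega$, let $P\in\Syl_p(G)$, let $X$ be a $P$-orbit and let $x\in X$.
\begin{enumerate}[label=\rm(\alph*)]
\item $|G:G_X\cap G_x|_p=|X|$.
\item If $G$ is transitive, then $|\Omega|_p$ divides $|X|$, and any two fixed points of $P$ are conjugate under $\bN_G(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G_X$ has $p'$-index and is transitive on $X$, which gives (a). In (b), $|\Omega|$ divides $|G:P_x|=|G:P||X|$. The last claim follows from Sylow's theorem in a point stabilizer.
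\end{proof}

We need to apply Theorem \ref{glpst} to groups that are not known to be primitive, or even transitive. The next two lemmas make this possible. The first uses a partition into three parts, in the spirit of \cite[Theorem 2.1]{BHZ}.

\begin{lem}\label{transconc}
If $K=\bO^{p'}(K)$ is transitive and $p$-concealed, then $K$ is basic of type {\rm(1)}, {\rm(2)} or {\rm(3)}.
\end{lem}

\begin{proof}
By Theorem \ref{glpst}, it is enough to show that $K$ is primitive. Suppose that it has a non-trivial system of blocks. Since $K=\bO^{p'}(K)$, a Sylow $p$-subgroup has an orbit $\mathcal X$ of length greater than $1$ on the blocks. Let $\Delta$ be the union of the blocks in $\mathcal X$, with one point removed. Then $K_\Delta$ stabilizes both $\mathcal X$ and the block containing the removed point. By Lemma \ref{sylow}(a), $p$ divides $|K:K_\Delta|$, a contradiction.
\end{proof}

\begin{lem}\label{orderp}
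Let $K=\bO^{p'}(K)\le\Sym(\Lambda)$ be $p$-concealed, with $|K|_p=p$. Let $\Lambda_1,\dots,\Lambda_r$ be its orbits of length greater than $1$, and put $K_i=K^{\Lambda_i}$. Then each $K_i$ is one of
$$\fA_{2p-1}\ \ (p>2),\qquad \fS_3,\ D_{10}\ \ (p=2),\qquad \AGaL_1(8),\ \AGL_3(2)\ \ (p=3),$$
and $K$ contains $\bO^p(K_1)\times\cdots\times\bO^p(K_r)$. An element of order $p$ in $K_i$ has exactly $p-1$ fixed points on $\Lambda_i$.
\end{lem}

\begin{proof}
The list comes from Lemma \ref{transconc}, and the number of fixed points is clear from the list. For the containment we may assume that $r\ge2$. Put $N=\bO_{p'}(K)$. Every non-trivial normal subgroup of $K/N$ has $p'$-index, so $K/N$ is simple. The kernel of $K\to K_i$ is a $p'$-group, so $K_i/\bO_{p'}(K_i)\cong K/N$ for all $i$.

Suppose that $p>2$ and $K/N\cong\fA_{2p-1}$. Then $\Lambda_1$ and $\Lambda_2$ are isomorphic $K$-sets. Let $X\subseteq\Lambda_1$ be the support of a $p$-cycle, and let $y\in\Lambda_2$ correspond to a point of $X$. By Lemma \ref{sylow}(a), $X\cup\{y\}$ has height one, a contradiction.

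Suppose that $p=3$ and $K/N\cong\GL_3(2)$. The stabilizer of a $2$-subset $\Delta_1\subseteq\Lambda_1$ maps into a maximal parabolic subgroup $B_1$ of $K/N$. Choose a maximal parabolic subgroup $B_2$ such that $B_1\cap B_2$ is a $2$-group. There is a $2$-subset or an affine plane $\Delta_2\subseteq\Lambda_2$ whose stabilizer maps into $B_2$. Then the stabilizer of $\Delta_1\cup\Delta_2$ is a $3'$-group, again a contradiction.

Therefore $|K/N|=p$, and $N$ is a subdirect product of the groups $N_i=\bO^p(K_i)$. Consider the sets $\Delta_1\cup\dots\cup\Delta_r$ with $\Delta_i\subseteq\Lambda_i$ and $|\Delta_i|=p-1$. Each of them is stabilized by a Sylow $p$-subgroup of $K$, and is then the set of fixed points of that subgroup on $\bigcup_i\Lambda_i$. Hence $N$ permutes these sets transitively, and $\prod_i\binom{|\Lambda_i|}{p-1}$ divides $|N|$. If $p=2$, this number is $\prod_i|N_i|$ and we are done. If $p=3$, it is $28^r$, so $N$ contains a Sylow $7$-subgroup of $\prod_iN_i$. Then $N\cap N_i$ is a normal subgroup of $N_i=\AGL_1(8)$ of order divisible by $7$, and so it equals $N_i$.
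\end{proof}

Next we look at the two infinite families in Theorem B.

\begin{lem}\label{families}
\begin{enumerate}[label=\rm(\alph*)]
\item Let $\fA_n\le G\le\fS_n$ have order divisible by $p$, where $n\ge3$. If $G$ has no subset of height one, then it is $p$-concealed.
\item For $p=2$, the group $\GL_d(2)$ acting on non-zero vectors has no subset of height one.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The orbit lengths are the numbers $\binom nk$. By Kummer's theorem, the height of a $k$-subset is the number of borrows when $k$ is subtracted from $n$ in base $p$. Write $n=\sum_{i\le t}n_ip^i$ in base $p$, with $n_t\ne0$. Suppose that $n_i<p-1$ for some $i<t$, and take the largest such $i$. Then $n_{i+1}\ne0$, so $k=(p-1)p^i$ gives exactly one borrow. Hence $n_i=p-1$ for all $i<t$, and no $k\le n$ gives a borrow.

(b) Let $G=\GL_d(2)$, let $e_1,\dots,e_d$ be a basis, and let $P$ be the Sylow $2$-subgroup stabilizing all $V_i=\langle e_1,\dots,e_i\rangle$. Its orbits are the sets $X_i=V_i\setminus V_{i-1}$. It is generated by $t_2,\dots,t_d$, where $t_j$ sends $e_j$ to $e_j+e_{j-1}$ and fixes the other basis vectors.

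Suppose that $\Delta$ has height one. After conjugating, $G_\Delta$ contains a maximal subgroup $R$ of $P$, which must be intransitive on some $X_i$. Then $R$ contains $P_{e_i}$, and hence every $t_j$ with $j\ne i$. Only one maximal subgroup of $P$ does so, namely the unipotent radical of the parabolic subgroup $B$ that stabilizes all $V_j$ with $j\neq i-1$. The orbits of $R$ are thus the $X_j$ with $j\ne i-1,i$, together with the three non-zero cosets of $V_{i-2}$ in $V_i$. Now $B$ stabilizes the former and induces $\fS_3$ on the latter. So $|B:B_\Delta|$ is odd. As $|G:B|$ is odd too, $\Delta$ has height zero, a contradiction.
\end{proof}

We end this section with the character theory needed for Theorem C.

\begin{lem}\label{chars}
Let $N\unlhd G$ and let $\theta\in\Irr(B_0(N))$ be $\cJ$-invariant.
\begin{enumerate}[label=\rm(\alph*)]
\item If $G/N$ is a $p'$-group, then some $\cJ$-invariant character in $\Irr(B_0(G))$ lies over $\theta$.
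\item If $\theta$ is $G$-invariant and $p\nmid\theta(1)o(\theta)$, then some $\cJ$-invariant character of $p'$-degree in $\Irr(B_0(G))$ lies over $\theta$.
\item If $\bC_G(Q)\le N$ for $Q\in\Syl_p(N)$, then $\Irr(G/N)\subseteq\Irr(B_0(G))$.
\end{enumerate}
\end{lem}

\begin{proof}
See \cite[Lemma 3.2]{MMRSF}, \cite[Lemma 9]{MRS} and \cite[Lemma 4.2]{MMR}, respectively.
\end{proof}

\section{Proof of Theorem A}

Until the end of Corollary \ref{noregular}, $G\le\Sym(\Omega)$ is a group with no subset of height one, and $P\in\Syl_p(G)$. We call the orbits of $P$ on $\Omega$ \emph{cells}.

Let $X$ be a cell with $|X|>1$. Some maximal subgroup of $P$ is intransitive on $X$, since we may take one that contains a point stabilizer. For each such maximal subgroup $R$, let $\Sigma(X,R)$ be the orbit of $\bO^{p'}(\bN_G(R))$ on $\Omega$ that contains $X$. We call it a \emph{link} of $X$. Links are unions of cells, and they are permuted by $\bN_G(P)$.

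\begin{lem}\label{link}
The link $\Sigma=\Sigma(X,R)$ consists of one or two \emph{large} cells, of size $|X|$, and $p-1$ \emph{small} cells, of size $|X|/p$. The group $R$ is intransitive on each large cell and transitive on each small cell. Furthermore, there is a subgroup $M=M(X,R)$ of $\bN_G(R)$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $M$ stabilizes every cell outside $\Sigma$, and fixes pointwise those of size at most $p$.
\item $M$ is $(p-1)$-transitive on the set of $R$-orbits contained in $\Sigma$. If $p=2$, this set has $3$ or $5$ elements, on which $M$ induces a regular cyclic group and $\langle M,P\rangle$ induces a dihedral group.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of $R$-orbits on $\Omega$, and let $K$ be the image of $\bO^{p'}(\bN_G(R))$ in $\Sym(\Lambda)$. Since $P$ acts non-trivially on $\Lambda$, we have $|K|_p=p$. Let $\Delta$ be a union of $R$-orbits. Then $R\le G_\Delta$, so $\Delta$ has height at most one, and hence zero. Therefore $G_\Delta$ contains a Sylow $p$-subgroup of $G$ in which $R$ has index $p$, and this subgroup normalizes $R$. It follows that $K$ is $p$-concealed, and Lemma \ref{orderp} applies.

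Let $\Lambda_1$ be the set of $R$-orbits in $\Sigma$. It is a $K$-orbit, so its members all have size $|X|/p$. A generator of $P/R$ acts on $\Lambda_1$ with $p-1$ fixed points and one or two $p$-cycles. This proves the statements about cells.

By Lemma \ref{orderp}, $K$ has a subgroup $T$ that is trivial on $\Lambda\setminus\Lambda_1$ and acts on $\Lambda_1$ as $\bO^p(K^{\Lambda_1})$. Thus $T$ is $\fA_{2p-1}$, or $C_5$ with $p=2$, or $\AGL_1(8)$ or $\AGL_3(2)$ with $p=3$. Each of these groups is $(p-1)$-transitive. Each is also generated by its $q$-elements for some prime $q>p$ (for $\fA_{2p-1}$, use Bertrand's postulate). Let $M$ be generated by the $q$-elements in the preimage of $T$ in $\bO^{p'}(\bN_G(R))$. Then $M$ maps onto $T$, which gives (b) and the first part of (a). The second part holds because $q>p$.
\end{proof}

By (b), any point of $X$ can be moved by $M(X,R)$ into a cell of size $|X|/p$. We refer to this as \emph{descent}. In particular, the sizes of the cells are $1,p,\dots,p^t$ for some $t$, with no power omitted.

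The following lemma is the main point of the paper.

\begin{lem}\label{boundary}
Let $\Sigma=\Sigma(X,R)$ and $\Sigma'=\Sigma(X',R')$ be links with $|X|=|X'|$. If $\Sigma\cap\Sigma'\neq\emptyset$, then $\Sigma$ and $\Sigma'$ have the same small cells.
\end{lem}

\begin{proof}
Suppose not. Both links have $p-1$ small cells, so $\Sigma'$ has a small cell $Z$ that is not in $\Sigma$. Let $W$ be the union of $\Sigma$, the large cells of $\Sigma'$, and $Z$.

The group $\langle R,M(X,R)\rangle$ stabilizes $W$ and is transitive on $\Sigma$. At most $p-2$ small cells of $\Sigma'$ lie outside $W$. Let $M_0$ be the subgroup of $M(X',R')$ that stabilizes each of them. By Lemma \ref{link}, $\langle R',M_0\rangle$ stabilizes $W$ and is transitive on $W\cap\Sigma'$. The sets $\Sigma$ and $W\cap\Sigma'$ meet and cover $W$, so $G_W$ is transitive on $W$.

Now $W$ contains exactly $p$ cells of size $|X|/p$, and its other cells have size $|X|$. Hence $|X|$ divides $|W|$. But $P\in\Syl_p(G_W)$ has an orbit of length $|X|/p$ on $W$. This contradicts Lemma \ref{sylow}(b).
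\end{proof}

We may therefore write $\partial X$ for the union of the small cells in any link of $X$. If $|X|=|X'|$, then $\partial X$ and $\partial X'$ are equal or disjoint.

\begin{cor}\label{noregular}
\begin{enumerate}[label=\rm(\alph*)]
\item If a maximal subgroup of $P$ is intransitive on a cell $X$, then it is transitive on every cell in $\partial X$.
\item If $|P|\ge p^2$, then $P$ has no regular orbit on $\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Lemma \ref{link}, because $\partial X$ does not depend on the choice of $R$. For (b), suppose that $X$ is a cell with $|X|=|P|$, and let $Z$ be a cell in $\partial X$. Then $|Z|=|P|/p>1$, so some maximal subgroup $R$ of $P$ is intransitive on $Z$. As $|R|<|X|$, it is also intransitive on $X$, contrary to (a).
\end{proof}

Gluck's problem can now be solved quickly.

\begin{proof}[Proof of Theorem A]
Clearly $p$-concealed groups are $p$-extreme. Let $G$ be $p$-extreme of order divisible by $p^2$. Then $G$ has no subset of height one. If $G$ is not $p$-concealed, then we can choose a minimal subset $\Gamma$ such that $G_\Gamma$ is a $p'$-group. It is not empty, so let $x\in\Gamma$. By minimality, the stabilizer of $\Gamma\setminus\{x\}$ has order divisible by $p$, and so it contains some $P\in\Syl_p(G)$. Then $P_x\le G_\Gamma$, and hence $P_x=1$. This contradicts Corollary \ref{noregular}(b).

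The statement on primitive groups follows from Theorem \ref{glpst}, since the basic groups of types (2) and (3) have Sylow $p$-subgroups of order $p$.
\end{proof}

\section{Proof of Theorem B}

We begin with the transitive case. The idea is that the groups $M(X,R)$ together force $G$ to be multiply transitive.

\begin{teo}\label{transitive}
Let $G=\bO^{p'}(G)\neq1$ be a transitive subgroup of $\Sym(\Omega)$ with no subset of height one. Then $G$ is basic.
\end{teo}

\begin{proof}
We keep the notation of Section 3, and write $F$ for the set of fixed points of $P$. By descent, $F$ is not empty and there are cells of size $p$.

\bigskip

\textit{Step 0. We may assume that $|P|\ge p^2$ and that $G$ does not contain $\Alt(\Omega)$.}
\medskip

If $|P|=p$, then every subset has height at most one, so $G$ is $p$-concealed. If $|P|\geq p^2$ and $G\ge\Alt(\Omega)$, then $G$ is $p$-concealed by Lemma \ref{families}(a). In both cases Lemma \ref{transconc} gives the result.

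\bigskip

\textit{Step 1. $|F|=p-1$, and so $\partial X=F$ for every cell $X$ of size $p$.}
\medskip

The group $\bN_G(P)$ is transitive on $F$ and permutes the sets $\partial X$ with $|X|=p$. Hence these sets form a partition $F_1,\dots,F_m$ of $F$. Let $W_j$ be the union of $F_j$ and the cells $X$ of size $p$ with $\partial X=F_j$. All links of these cells are contained in $W_j$. Let $\Omega_j$ be the union of the $G_{(F)}$-orbits that meet $W_j$. If $|X|\ge p^2$, then $M(X,R)\le G_{(F)}$. By descent, the sets $\Omega_j$ therefore cover $\Omega$.

Let $E\subseteq\Omega\times\Omega$ be the set of all $G$-conjugates of the pairs in $\bigcup_jF_j\times W_j$. We claim that, for $\alpha\in F_i$ and $y\in\Omega_j$,
$$(\alpha,y)\in E\quad\text{if and only if}\quad i=j.$$
The ``if'' part is clear. Suppose that $(\alpha,y)\in E$ with $i\ne j$. We can move $y$ into $W_j$ by $G_{(F)}$, and then into $F_j$ by descent, without moving $\alpha$. So we may assume that $y\in F_j$. The pair $(\alpha,y)$ is conjugate to some $(\gamma,w)\in F_k\times W_k$. The distinct points $\gamma$ and $w$ lie in a common link $\Sigma(X,R)\subseteq W_k$, in which the $R$-orbits are single points.

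If $p>2$, then $M(X,R)$ is $2$-transitive on this link, so we may assume that $w\in F_k$. Now $P$ fixes both $(\alpha,y)$ and $(\gamma,w)$, so these pairs are $\bN_G(P)$-conjugate by Lemma \ref{sylow}(b). This is impossible, because $\bN_G(P)$ permutes $F_1,\dots,F_m$. If $p=2$, then the dihedral group in Lemma \ref{link}(b) has an element that swaps $\gamma$ and $w$. Hence the stabilizer of $\{\alpha,y\}$ is transitive on this set, while its Sylow $2$-subgroup $P$ fixes $\alpha$. This also contradicts Lemma \ref{sylow}(b), and the claim is proved.

It follows that $\Omega_1,\dots,\Omega_m$ partition $\Omega$, and that $G_\alpha$ stabilizes $\Omega_i$ whenever $\alpha\in F_i$. If $X\subseteq W_1$ is a cell of size $p$, then $M(X,R)$ fixes $F_j$ pointwise for all $j\ne1$. So it stabilizes each $\Omega_j$ with $j\neq 1$, and hence also $\Omega_1$. Thus $G_{\Omega_1}$ contains these groups and $G_{(F)}$, and is transitive on $\Omega_1$. Since it also contains $G_\alpha$ for $\alpha\in F_1$, the set $\Omega_1$ is a block for $G$. The $\Omega_j$ are its images under $\bN_G(P)$, so they form a system of blocks. Finally, $P$ stabilizes every $\Omega_j$, and so does $\bO^{p'}(G)=G$. Therefore $m=1$.

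\medskip

We say that a union of cells $W\supsetneq F$ is \emph{closed} if every cell in $W$ of size greater than $1$ has a link contained in $W$. For such a set, let $L_W$ be generated by $P$ and all $M(X,R)$ with $\Sigma(X,R)\subseteq W$. Then $L_W$ stabilizes $W$ and every cell outside $W$, and $P^W$ is a Sylow $p$-subgroup of $(L_W)^W$.

\bigskip

\textit{Step 2. If $W$ is closed, then $L_W$ is $(p-1)$-transitive on $W$. Consequently, $p\le3$.}
\medskip

Let $\Phi\subsetneq F$ and $\alpha\in F\setminus\Phi$. By descent, any point of $W\setminus\Phi$ can be moved into a cell of size at most $p$ by an element of $L_W$ that fixes $F$ pointwise. It then lies in some link $\Sigma(X,R)\subseteq W$ with $|X|=p$. This link contains $F$, and $M(X,R)$ is $(p-1)$-transitive on it. So we can move the point on to $\alpha$ while fixing $\Phi$ pointwise. Hence $(L_W)_{(\Phi)}$ is transitive on $W\setminus\Phi$ for every $\Phi\subsetneq F$, as required.

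If $p\ge5$, then taking $W=\Omega$ shows that $G$ is $4$-transitive. By Theorem \ref{2trans}(a), it is a Mathieu group. But then $|P|=p$, contrary to Step 0.

\bigskip

\textit{Step 3. $p=2$.}
\medskip

Assume that $p=3$, and suppose first that there are at least three cells of size $3$. There is a closed set $U$ made of $F$ and two of these cells: take a link with two large cells if there is one, and a union of two links otherwise. Adding a link of a third cell of size $3$, we obtain a closed set $W$ with $11$ or $14$ points. Since $L_U$ is $2$-transitive on the $8$ points of $U$, it has a $7$-element that acts on $U$ as a $7$-cycle. This element fixes the other cells of size $3$ pointwise. So the $2$-transitive group $(L_W)^W$ contains a $7$-cycle, and by Jordan's theorem it contains $\Alt(W)$. But then $P$ has an orbit of length $9$ on $W$, which is false.

Thus there are at most two cells of size $3$. If there is no cell of size $9$, then $|\Omega|\le8$. Since $|P|\ge9$, the $2$-transitive group $G$ then contains a $3$-cycle, contrary to Step 0.

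So there is a cell of size $9$, and the cells of size at most $3$ form a closed set $U$ with $8$ points. For any cell $Y$ of size $9$, the union $W$ of $U$ and a link of $Y$ is closed and has $17$ or $26$ points. The group $(L_W)^W$ is $2$-transitive of order divisible by $9$, so it contains $\Alt(W)$ by Theorem \ref{2trans}(b). On the other hand, $M(X,R)\le G_{(U)}$ whenever $|X|\ge27$. By descent, every point of $\Omega$ is thus $G_{(U)}$-conjugate to a point in one of these sets $W$. It follows that $G_{(\Phi)}$ is transitive on $\Omega\setminus\Phi$ for every $\Phi\subseteq U$ with $|\Phi|\le5$. Hence $G$ is $6$-transitive, which contradicts Theorem \ref{2trans}(a).

\bigskip

\textit{Step 4. There is exactly one cell of size $2$.}
\medskip

Write $F=\{\alpha\}$, and let $U$ be the union of the cells of size at most $2$. If $|X|=2$, then $M(X,R)^U$ is generated by a $3$-cycle or a $5$-cycle with support $\Sigma(X,R)$. Suppose that two such links are different. Their union $W$ is closed and has $5$, $7$ or $9$ points. The transitive group $(L_W)^W$ either has prime degree and contains a $3$-cycle, or has degree $7$ or $9$ and contains a $5$-cycle. In each case it is primitive and contains $\Alt(W)$. This follows from Jordan's theorem, except for a $5$-cycle in degree $7$, where we use that $\fA_7$ and $\fS_7$ are the only subgroups of $\fS_7$ of order divisible by $35$. Then $P$ has an orbit of length at least $4$ on $W$, which is false.

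Hence $U$ is a single link, and $R_1=P_{(U)}$ has index $2$ in $P$. As $|P|\ge4$, we have $U\ne\Omega$, so there is a cell of size $4$. Since $R_1$ is intransitive on the cells of size $2$, Corollary \ref{noregular}(a) shows that
\begin{equation}\label{R1}
R_1\text{ is transitive on every cell of size }4.
\end{equation}

Suppose that $U$ contains two cells $X$ and $X'$ of size $2$. Let $Y$ be a cell of size $4$, with $\partial Y=X$ say. Choose a maximal subgroup $R$ of $P$ that is intransitive on $Y$, and put $M=M(Y,R)$. Then $M$ normalizes $R$ and stabilizes $X'$, so it normalizes $R_{(X')}=R\cap R_1$. This group fixes $X$ pointwise, and $Y$ is covered by $M$-images of $X$. Hence $R\cap R_1$ fixes $Y$ pointwise. But then $|(R_1)^Y|\le2$, contrary to \eqref{R1}.

\bigskip

\textit{Step 5. There is exactly one cell of size $4$, and $L_W$ is $2$-transitive on $W$ for every closed set $W$.}
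\medskip

We now have $U=\{\alpha\}\cup X$ with $|X|=2$. Let $W$ be closed. By descent, $(L_W)_\alpha$ moves every point of $W\setminus\{\alpha\}$ into $X$, on which $P$ is transitive. Together with Step 2, this shows that $L_W$ is $2$-transitive on $W$.

If there are at least two cells of size $4$, then the union of $U$ with one or two suitable links is a closed set whose cells have sizes $1,2,4,4$. This gives a $2$-transitive group of degree $11$ whose Sylow $2$-subgroups have these orbit lengths. By Theorem \ref{2trans}(b) there is no such group: the lengths are at most $2$ for $\AGL_1(11)$, they are $1,2,2,2,4$ for $\PSL_2(11)$, and they are $1,2,8$ for $M_{11}$, $\fA_{11}$ and $\fS_{11}$.

\bigskip

\textit{Step 6. $G=\GL_d(2)$ for some $d\ge3$.}
\medskip

Let $Y$ be the cell of size $4$, and write $X=\{x,x'\}$. By descent, $G_{(U)}$ moves every point of $\Omega\setminus U$ into $Y$. By \eqref{R1}, it is therefore transitive on $\Omega\setminus U$. Also, $G$ is $2$-transitive by Step 5.

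If $G_\alpha\cap G_x$ moves $x'$, then $G$ is $4$-transitive. Its degree is odd, so it is $M_{11}$ or $M_{23}$. But $M_{11}$ is transitive on the $330$ subsets of size $4$, and $M_{23}$ is transitive on the $506$ octads that avoid its fixed point in the Witt design on $24$ points. Both groups thus have subsets of height one.

Hence $G_\alpha\cap G_x=G_{(U)}$, and $U$ is the set of fixed points of this group. The $G$-images of $U$ therefore form a Steiner triple system on $\Omega$. The set $W=U\cup Y$ is closed, so $L_W$ is $2$-transitive on it, and $W$ is a subsystem with $7$ points. An affine space over $\FF_3$ has no such subsystem. By Theorem \ref{2trans}(c), either $G=\GL_d(2)$ with $d\ge3$, or $G\cong\fA_7$ and $|\Omega|=15$. In the second case $|P|=8$, and $\Omega\setminus W$ is a cell of size $8$. Corollary \ref{noregular}(b) rules this out.
\end{proof}

It remains to see how the actions on different orbits fit together.

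\begin{proof}[Proof of Theorem B]
We may replace $G$ by $\bO^{p'}(G)$. Let $\Omega_i$ be the orbit on which $G$ induces $H_i$, and put $T_i=\bO^p(H_i)$.

Suppose first that every $H_i$ is basic and that $T_1\times\cdots\times T_r\le G$. If $T_i\ne H_i$, then $H_i$ is $p$-concealed. So in all cases $T_i$ and $H_i$ have the same orbits on the subsets of $\Omega_i$. Consequently, the length of the $G$-orbit of any $\Delta\subseteq\Omega$ is the product of the lengths of the $H_i$-orbits of the sets $\Delta\cap\Omega_i$, and heights add. By Theorem \ref{glpst} and Lemma \ref{families}(b), no subset has height one, and $G$ is $p$-concealed exactly when type (4) does not occur.

Conversely, suppose that $G$ has no subset of height one. The same is then true of the group induced on any union of orbits. In particular, every $H_i$ is basic by Theorem \ref{transitive}. We must show that $T_i\le G$.

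Assume first that $H_i$ is not solvable, so that $T_i$ is perfect. For $j\ne i$, put $C_j=G_{(\Omega_j)}$. We claim that $(C_j)^{\Omega_i}$, which is normal in $H_i$, contains $T_i$. Suppose that it does not.

If $H_i=\AGL_3(2)$, then $(C_j)^{\Omega_i}$ is a $2$-group. So $\GL_3(2)$ is a quotient of $H_j$, and since $p=3$, this forces $H_j=\AGL_3(2)$. The group induced by $G$ on $\Omega_i\cup\Omega_j$ then has Sylow $3$-subgroups of order $3$, and hence is $3$-concealed. By Lemma \ref{orderp} it contains $T_i\times T_j$, whose order is divisible by $9$. This is a contradiction.

Otherwise, $H_i$ is almost simple with socle $T_i$, so $(C_j)^{\Omega_i}=1$ and $H_i$ is a quotient of $H_j$. From the list of basic groups for $p$ we see that $H_j\cong H_i$. Moreover, either $\Omega_i$ and $\Omega_j$ are isomorphic $G$-sets, or they are the points and the hyperplanes of a projective space over $\FF_2$. (The degree $6$ never occurs, and $\fA_8$ is not of type (1) for $p=2$.) Let $X\subseteq\Omega_i$ be a cell of size $p$, and let $x\in X$. In both cases $G_x$ is the stabilizer of some subset $\Gamma$ of $\Omega_j$. By Lemma \ref{sylow}(a), $X\cup\Gamma$ has height one. This contradiction proves the claim.

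The intersection of the $C_j$ with $j\ne i$ contains their iterated commutator subgroup. As $T_i$ is perfect, the group that this intersection induces on $\Omega_i$ contains $T_i$. Thus $T_i\le G$.

Finally, assume that $H_i$ is solvable, so that it is $\fS_3$, $D_{10}$ or $\AGaL_1(8)$. Let $X\subseteq\Omega_i$ be a cell of size $p$. By its construction, a group $M(X,R)$ contains a $q$-element $g$, for some prime $q>p$, that acts non-trivially on $\Omega_i$. Let $j\ne i$. If $H_j$ is solvable, then the cells in $\Omega_j$ have size at most $p$, and $g$ is trivial on $\Omega_j$ by Lemma \ref{link}(a). If $H_j$ is not solvable, then $g$ induces on $\Omega_j$ an element of $T_j$, and we know that $T_j\le G$. Therefore $G$ contains the permutation that agrees with $g$ on $\Omega_i$ and is trivial elsewhere. The normal closure of this permutation in $H_i$ is $T_i$, and so $T_i\le G$.
\end{proof}

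Type (4) shows that, for $p=2$, the subset in Theorem A cannot always be chosen of height one. The smallest example is $\GL_3(2)$, whose orbits on the subsets of the Fano plane have lengths $1$, $7$, $21$ and $28$.

\section{Proof of Theorem C}

We follow the two cases in the proof of \cite[Lemma 10]{MRS}, with Theorem B in place of Theorem \ref{glpst}. For the basic groups we need the following refinement of \cite[Lemma 6]{MRS}.

\begin{lem}\label{basicchar}
Every basic group has a $\cJ$-invariant irreducible character $\eta$ with $\eta(1)_p=p$.
\end{lem}

\begin{proof}
Let $p=2$. The groups of types (1) and (4) are $2$-transitive of degree $n\equiv3\pmod4$, so they have a rational irreducible character of degree $n-1$. The irreducible characters of degree $2$ of $D_{10}$ are real, and each element of $\cJ$ fixes or inverts the fifth roots of unity.

Now let $p$ be odd. The group $\fS_n$ has a rational irreducible character of degree $\binom{n-1}{p-1}$. For $n$ as in (1), the $p$-part of this number is $(n-p+1)_p=p$. Its restriction to $\fA_n$ has at most two irreducible constituents, and these are fixed by $\cJ$, which has odd exponent. In the same way, each group of type (2) has exactly two irreducible characters of degree $3$, and both are $\cJ$-invariant.
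\end{proof}

\begin{proof}[Proof of Theorem C]
Put $N=S_1\times\cdots\times S_k$, and let $G$ act by conjugation on $\Omega=\{S_1,\dots,S_k\}$. By hypothesis, $p$ divides $|G^\Omega|$.

Suppose first that some $\Delta\subseteq\Omega$ has height one, and let $R\in\Syl_p(G_\Delta)$. Let $S\in\Delta$ and $A=\bN_R(S)$. Then $R\cap S$ is a Sylow $p$-subgroup of $S$ and is normal in $A$, so we can choose $1\ne x\in S\cap\bZ(A)$. The group $A\times\cJ$ induces a $p$-group of permutations of $\Irr(B_0(S))$, and $\varphi(1)\varphi(x)$ is constant as $\varphi$ runs over one of its orbits. By block orthogonality \cite[Corollary 3.7]{Nav},
$$\sum_{\varphi\in\Irr(B_0(S))}\varphi(1)\varphi(x)=0.$$
The character $1_S$ contributes $1$ to this sum. Reducing modulo $p$, we find a character $1_S\ne\varphi\in\Irr(B_0(S))$ of $p'$-degree that is fixed by $A$ and by $\cJ$.

Make such a choice for one $S$ in each $R$-orbit on $\Delta$. Let $\theta\in\Irr(B_0(N))$ have the factor $\varphi^g$ at $S^g$ for $g\in R$, and trivial factors outside $\Delta$. Then $\theta$ is $\cJ$-invariant of $p'$-degree, and $R\le G_\theta\le G_\Delta$. Hence $|G:G_\theta|_p=p$. Since $N$ is perfect, Lemma \ref{chars}(b) gives a $\cJ$-invariant $\psi\in\Irr(B_0(G_\theta))$ of $p'$-degree over $\theta$. Now $\chi=\psi^G$ is irreducible and $\cJ$-invariant, with $\chi(1)_p=p$. It belongs to $B_0(G)$ by \cite[Corollary 6.2 and Theorem 6.7]{Nav}.

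Suppose now that no subset has height one. Let $H=\bO^{p'}(G)$, which contains $N$, and let $C$ be the kernel of its action on an orbit of length greater than $1$ in $\Omega$. By Theorem B, $H/C$ is basic. Take $\eta\in\Irr(H/C)$ as in Lemma \ref{basicchar}. A Sylow $p$-subgroup $Q$ of $C$ meets every $S_i$ non-trivially, so $\bC_H(Q)$ normalizes every $S_i$ and lies in $C$. By Lemma \ref{chars}(c), $\eta\in\Irr(B_0(H))$. Lemma \ref{chars}(a) then gives a $\cJ$-invariant $\chi\in\Irr(B_0(G))$ over $\eta$. Since $\chi(1)/\eta(1)$ divides $|G:H|$, we have $\chi(1)_p=p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGNS} {\sc A. Arranz, J. G\'omez-Serrano, G. Navarro, A. A. Schaeffer Fry}, On the Eaton--Moret\'o conjecture for principal blocks of finite groups. arXiv:2608.16398 (2026).

\bibitem{CK} {\sc P. J. Cameron, W. M. Kantor}, $2$-transitive and antiflag transitive collineation groups of finite projective spaces. \emph{J. Algebra} {\bf 60} (1979), 384--422.

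\bibitem{DM} {\sc J. D. Dixon, B. Mortimer}, \emph{Permutation Groups}. Graduate Texts in Mathematics 163, Springer, New York, 1996.

\bibitem{EM} {\sc C. W. Eaton, A. Moret\'o}, Extending Brauer's height zero conjecture to blocks with nonabelian defect groups. \emph{Int. Math. Res. Not. IMRN} {\bf 2014}, 5581--5601.

\bibitem{GLPST} {\sc M. Giudici, M. W. Liebeck, C. E. Praeger, J. Saxl, P. H. Tiep}, Arithmetic results on orbits of linear groups. \emph{Trans. Amer. Math. Soc.} {\bf 368} (2016), 2415--2467.

\bibitem{Gluck} {\sc D. Gluck}, $p$-parts of stabilizers in primitive permutation groups. arXiv:2603.21001 (2026).

\bibitem{KS} {\sc J. D. Key, E. E. Shult}, Steiner triple systems with doubly transitive automorphism groups: a corollary to the classification theorem for finite simple groups. \emph{J. Combin. Theory Ser. A} {\bf 36} (1984), 105--110.

\bibitem{LWZZ} {\sc Y. Liu, L. Wang, J. Zhang, F. Zhou}, The Eaton--Moret\'o conjecture holds true for $p$-solvable groups. arXiv:2608.22813 (2026).

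\bibitem{MMR} {\sc G. Malle, A. Moret\'o, N. Rizo}, Minimal heights and defect groups with two character degrees. \emph{Adv. Math.} {\bf 441} (2024), 22 pp.

\bibitem{MMRSF} {\sc G. Malle, A. Moret\'o, N. Rizo, A. A. Schaeffer Fry}, A Brauer--Galois height zero conjecture. \emph{Int. Math. Res. Not. IMRN} {\bf 2025}, 20 pp.

\bibitem{BHZ} {\sc G. Malle, G. Navarro, A. A. Schaeffer Fry, P. H. Tiep}, Brauer's Height Zero Conjecture. \emph{Ann. of Math.} {\bf 200} (2024), 557--608.

\bibitem{MRS} {\sc A. Moret\'o, N. Rizo, G. A. L. Souza}, Height zero characters and Galois automorphisms. arXiv preprint (November 2025).

\bibitem{Nav} {\sc G. Navarro}, \emph{Characters and Blocks of Finite Groups}. London Math. Soc. Lecture Note Series 250, Cambridge University Press, Cambridge, 1998.

\bibitem{NT13} {\sc G. Navarro, P. H. Tiep}, Characters of relative $p'$-degree over normal subgroups. \emph{Ann. of Math.} {\bf 178} (2013), 1135--1171.

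\end{thebibliography}

\end{document}
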